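\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\section}[1]{{\par\medskip\it #1.---}\ignorespaces}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1.}\ }
\newcommand{\done}{\hfill$\square$\par\smallskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{How many ground-state crossings? A nucleation description of the anisotropic quantum XY model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite anisotropic XY ring in a transverse field passes through a series of ground-state level crossings, which have been interpreted as topological phase transitions (TPTs). In higher dimensions there is no free-fermion solution, and for large lattices only the crossing at the factorizing field $h_F$ has been established. Here we determine the beginning of the series on a torus of linear size $L$, for every dimension $d$ and every anisotropy $0<\gamma<1$. In a field window of width $L^{-(d+1)}$ around $h_F$, the rescaled splitting of the two lowest levels converges to an entire function $F$ of order $d/(d+1)$, the partition function of a gas of nuclei that avoid each other's light cones. Every zero of $F$ produces a ground-state degeneracy in the plane of fields perpendicular to the easy axis, with a winding number equal to its multiplicity. The number of degeneracies therefore diverges with $L$. For every shape of the torus we prove that there is a second parity crossing on the transverse-field axis. For elongated tori there are arbitrarily many, located by the zeros of the Bessel function $J_1$. The proof combines an exact mapping to the biased voter model with the shape theorem for that model, and needs no small coupling.
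\end{abstract}
\maketitle

\section{Introduction}
A degeneracy of two energy levels can be detected from a distance. When the parameters of a Hamiltonian are carried around it, the eigenstate acquires a topological phase, and a small perturbation can then move the degeneracy but cannot remove it \cite{BW}. In magnetism such points appear as zeros of the tunnel splitting of a large spin \cite{Garg}, and they obey sum rules for Chern numbers \cite{Bruno}. Much less is known about them in extended systems, where the splitting is exponentially small in the volume and its sign is hard to control.

The one-dimensional XY model is the exception, because it is a system of free fermions \cite{LSM}. Its gap oscillates below the factorizing field $h_F$ \cite{HGR,DPF}, and Okuyama \emph{et al.} obtained the large-size form of these oscillations \cite{Okuyama}. Yang and Luo \cite{YL} studied a ring of eight sites by decomposing its Hamiltonian into patterns. They found four gap closings that are absent in the Ising limit, interpreted them as topological phase transitions (TPTs), and expected the same physics on larger and higher-dimensional lattices.

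For $d\ge2$ the model has two product ground states at $h_F$ \cite{KTM,GAI}, and the parity of the ground state changes there \cite{RCM}. Further crossings are seen numerically in small systems \cite{CMR}. To our knowledge, none of them has been proved to exist on large square or cubic lattices at fixed anisotropy. So does the series survive in higher dimensions, on which field scale does it occur, and which invariant does it carry?

Here we answer these questions near $h_F$. We start from an equivalence between the XY model at $h_F$ and a stochastic growth process, which is well known for chains \cite{ADHR,HOS} and holds bond by bond. A small change of the field adds nucleation events to this process. Their rate is negative below $h_F$, and complex if the field is tilted. We sum all nucleation histories in the limit of large size and obtain a scaling function whose zeros are the ground-state degeneracies. Nucleation followed by linear growth is a familiar description of the process with positive mutation rates \cite{DFL}. What is new here is its use for the quantum spectrum, together with the scaling limit and its consequences (Theorems 1 and 2).

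\section{Model and Method}
Let $\Lambda=\prod_{\nu=1}^d\mathbb Z/L_\nu\mathbb Z$ be a torus with $N$ sites. We take $L=L_1\to\infty$ with $L_\nu/L\to\ell_\nu\in(0,\infty)$. The Hamiltonian is
\begin{equation}
H=-\sum_{\langle ij\rangle}\big(J_x\sigma^x_i\sigma^x_j+J_y\sigma^y_i\sigma^y_j\big)-\sum_i\big(h_z\sigma^z_i+h_y\sigma^y_i\big),\qquad 0<J_y<J_x .
\end{equation}
The transverse-field model is $h_y=0$, where the parity $P=\prod_i\sigma^z_i$ is conserved. The component $h_y$ allows us to encircle a degeneracy. We put
\[
\gamma=\frac{J_x-J_y}{J_x+J_y},\qquad \eta=\frac{J_y}{J_x},\qquad h_F=2d\sqrt{J_xJ_y},
\]
and describe the field by one complex variable,
\begin{equation}
u=\frac{1-\eta}{\sqrt\eta}\,NL\,\zeta,\qquad \zeta=h_z-h_F+\frac{ih_y}{\sqrt{1-\eta}} .\label{u}
\end{equation}
Bounded $u$ corresponds to a window of width $L^{-(d+1)}$. Below, $c$ and $C$ denote positive constants independent of $L$.

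We first rewrite $H$ as a growth process. We have $H=E_*+\sum_{\langle ij\rangle}b_{ij}-\sum_iw_i$, where $E_*=-dN(J_x+J_y)-N\sqrt\eta\,(h_z-h_F)$ and
\[
b_{ij}=J_x+J_y-J_x\sigma^x_i\sigma^x_j-J_y\sigma^y_i\sigma^y_j-\sqrt{J_xJ_y}\,(\sigma^z_i+\sigma^z_j),\qquad
w_i=(h_z-h_F)(\sigma^z_i-\sqrt\eta)+h_y\sigma^y_i .
\]
Let $|\pm\rangle=\cos\frac\theta2|{\uparrow}\rangle\pm\sin\frac\theta2|{\downarrow}\rangle$ with $\cos\theta=\langle+|-\rangle=\sqrt\eta$. Diagonalizing its two parity blocks shows that $b_{ij}$ is $2(J_x+J_y)$ times the projector orthogonal to $|{+}{+}\rangle$ and $|{-}{-}\rangle$. In particular $b_{ij}\ge0$. In the nonorthogonal basis $e_-=|-\rangle$, $e_+=\sqrt\eta\,|+\rangle$ this gives
\begin{align*}
-b\,e_+e_-&=2J_x(e_+e_+-e_+e_-)+2J_y(e_-e_--e_+e_-),\qquad b\,e_+e_+=b\,e_-e_-=0,\\
w\,e_-&=\zeta\eta^{-1/2}(e_+-\eta e_-),\qquad w\,e_+=\bar\zeta\eta^{1/2}(e_--e_+).
\end{align*}
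For $A\subset\Lambda$, let $|A\rangle$ be the product state with $|+\rangle$ on $A$ and $|-\rangle$ elsewhere, and let $e_A=\eta^{|A|/2}|A\rangle$. Define a matrix $G$ by $L(E_*-H)e_A=\sum_BG_{AB}e_B$. Acting on functions $f(A)$, it is
\begin{equation}
G=L\mathcal L+V,\quad V=\frac1N\sum_iV_i,\quad
(V_if)(A)=\frac1{1-\eta}\times\begin{cases}u\,[f(A\cup i)-\eta f(A)],& i\notin A,\\ \eta u'\,[f(A\setminus i)-f(A)],& i\in A,\end{cases}\label{G}
\end{equation}
with $u'=\bar u$. Here $\mathcal L$ generates the biased voter model \cite{WB}. A vacant site becomes occupied at rate $2J_x$ per occupied neighbor, and an occupied site becomes vacant at rate $2J_y$ per vacant neighbor. The states $\emptyset$ and $\Lambda$ are absorbing for $\mathcal L$. For $u'=\bar u$, inspection of Eq.~(\ref{G}) gives the symmetry
\begin{equation}
G_{A^cB^c}=\eta^{|B|-|A|}\,\overline{G_{AB}} .\label{sym}
\end{equation}
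In Lemmas 2 and 3 we treat $u$ and $u'$ as independent complex variables.

We use three known properties of the biased voter model $\xi_t$.

(V1) It is additive \cite{Harris}. Processes with different initial sets can be coupled so that $\xi^{A\cup B}_t=\xi^A_t\cup\xi^B_t$. In particular it is monotone in the initial set.

(V2) Until absorption, $|\xi_t|$ jumps at rate at least $2J_x$, by $+1$ with probability $1/(1+\eta)$ and by $-1$ otherwise. Hence the extinction probability from $A$ equals $\eta^{|A|}$ on $\mathbb Z^d$, and is at most $\eta^{|A|}$ on $\Lambda$.

(V3) The shape theorem of Bramson and Griffeath \cite{BG} holds. There is a norm $\|\cdot\|$ on $\mathbb R^d$, invariant under coordinate reflections, with the following property. Start from $\{0\}$ on $\mathbb Z^d$. Almost surely on survival, for every $\epsilon>0$ and all large $t$,
\[
\{i:\|i\|\le(1-\epsilon)t\}\subset\xi_t\subset\{i:\|i\|\le(1+\epsilon)t\}.
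\]
Let $v=1/\|(1,0,\dots,0)\|$ be the growth speed along an axis. For $d=1$ the cluster is an interval, (V3) is the law of large numbers, and $v=2(J_x-J_y)$.

From now on time is measured in units of $L$, so that $\xi_s$ has generator $L\mathcal L$. Let $\T=\prod_\nu\mathbb R/\ell_\nu\mathbb Z$, with the metric $\rho$ induced by $\|\cdot\|$ and with Lebesgue measure $dq$ normalized to one. Site $i$ is placed at $(\ell_\nu i_\nu/L_\nu)_\nu\in\T$, and $[W]$ is the set of sites lying in $W\subset\T$. We write ``whp'' for ``with probability tending to one as $L\to\infty$''.

Let $A$ be a random set depending on $L$. For open $U\subset\T$, we write $A\succeq U$ if $[K]\subset A$ whp for every compact $K\subset U$. For closed $K$, we write $A\preceq K$ if $A\subset[U]$ whp for every open $U\supset K$. The first lemma says that occupied regions spread at unit speed.

\head{Lemma 1} Fix $s>0$.

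(a) If $\xi_0\succeq U$, then $\xi_s\succeq\{q:\rho(q,U)<s\}$.

(b) If $\xi_0\preceq K$, then $\xi_s\preceq\{q:\rho(q,K)\le s\}$.

(c) If $\xi_0$ is one site whose position tends to $q_0$, then $\Prob(\xi_s=\emptyset)\to\eta$. Conditionally on $\xi_s\ne\emptyset$, we have $\xi_s\succeq\{q:\rho(q,q_0)<s\}$.

(d) Uniformly in $\xi_0$, whp $\xi_s$ is empty or contains $[B]$ for some ball $B$ of radius $s/3$.

\pf{Proof}
First let $s$ be so small that balls of radius $2s$ embed in $\T$. By (V3), a cluster grown from one site on $\mathbb Z^d$ whp stays within radius $s+\epsilon$ up to time $s$. It therefore agrees whp with the cluster on $\Lambda$, and (c) follows from (V2) and (V3).

For (b), note that with probability tending to $1-\eta$ a single site covers the ball of radius $\epsilon$ around it at time $2\epsilon$. Whp its cluster lies within radius $s+3\epsilon$ at time $s+2\epsilon$. By the Markov property and monotonicity, the process started from that ball whp lies within radius $s+3\epsilon$ at time $s$. Now cover $K$ by finitely many such balls and use (V1).

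For (a), take $q\in U$ and $M$ sites at bounded lattice distance from $q$. Whp they all belong to $\xi_0$. Their clusters all die with probability at most $\eta^M$. By (c), whp each surviving one covers the ball of radius $s-\epsilon$ around $q$. Let $M\to\infty$. Every compact subset of $\{\rho(\cdot,U)<s\}$ is covered by finitely many such balls if $\epsilon$ is small, which proves (a).

Since $\rho$ is a length metric, (a) and (b) extend to all $s$ by iteration. Then (c) extends too, because the total extinction probability is at most $\eta$.

Finally, (V2) shows that $\Prob(1\le|\xi_{s/2}|<M)\to0$ for fixed $M$, uniformly in $\xi_0$. Indeed, an unabsorbed walk has made a diverging number of steps and has positive drift. If $|\xi_{s/2}|\ge M$, choose $M$ occupied sites. By (c) and translation invariance, one of them covers a ball of radius $s/3$ at time $s$, except with probability $\eta^M+o(1)$. This proves (d).\done

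Let $G'$ be $G$ with the rows and columns of $S=\{\emptyset,\Lambda\}$ removed, and let $\chi$ be the indicator of the remaining sets. Put $\mathcal P_s=e^{sL\mathcal L}$. Write $V=\int_\T V_q\,dq$, where $V_q=V_i$ when $q$ lies in the cell of site $i$. Operator norms are now those induced by the supremum norm. For bounded $u,u'$ we have $\|V_q\|\le C$.

\head{Lemma 2} Fix $r,R>0$. For $|u|,|u'|\le r$ and large $L$, we have $\|e^{sG'}\|\le Ce^{-(R+1)s}$ for all $s\ge0$.

\pf{Proof}
Identify functions on the remaining sets with functions vanishing on $S$. The Dyson series is
\begin{equation}
e^{sG'}=\sum_{k\ge0}\int_{0<s_1<\dots<s_k<s}\prod_{j}ds_j\,dq_j\;\mathcal P_{s_1}\chi V_{q_1}\mathcal P_{s_2-s_1}\cdots\chi V_{q_k}\mathcal P_{s-s_k}\chi .\label{dyson}
\end{equation}
Each integrand is a sum of at most $3^k$ expectations with weights bounded by $C^k$. In each of them the voter process is modified at the times $s_j$, by adding the site at $q_j$, removing it, or doing nothing. The process is killed when it reaches $S$.

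Take $s=s_*:=\operatorname{diam}\T+1$, and fix the $s_j$ and $q_j$. We claim that the probability of not being killed tends to zero, uniformly in the initial set. Choose $s'<\min(s_1,1/2)$. By Lemma 1(d), at time $s'$ the process is whp empty, or contains $[B]$ for one of finitely many fixed open balls $B$. By monotonicity it suffices to start from $[B]$ and to let every modification be a removal. A removal turns $\xi\succeq U$ into $\xi\succeq U\setminus\{q_j\}$, and this does not change the function $\rho(\cdot,U)$. So Lemma 1(a) gives $\xi_{s_*}\succeq\T$, that is, $\xi_{s_*}=\Lambda$ whp. This proves the claim.

Dominated convergence in Eq.~(\ref{dyson}) now gives $\|e^{s_*G'}\|\to0$. Since also $\|e^{sG'}\|\le e^{Cs}$, the semigroup property finishes the proof.\done

We can now introduce the scaling function. Two points $(s,q)$ and $(s',q')$ of $\mathbb R\times\T$ are \emph{spacelike} if $|s-s'|<\rho(q,q')$, and \emph{timelike} if $|s-s'|>\rho(q,q')$. Define
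\begin{equation}
F(u)=\sum_{n\ge1}f_nu^n,\qquad
f_n=\frac1{n!}\int_{\T^n}dq_1\cdots dq_n\int_{\mathbb R^{n-1}}ds_2\cdots ds_n\prod_{j<k}\mathbf 1\{|s_j-s_k|<\rho(q_j,q_k)\},\label{F}
\end{equation}
where $s_1=0$ and $f_1=1$. Translating the earliest point to the origin gives
\begin{equation}
F(u)=u\,\Xi_\Omega(u),\qquad \Xi_W(u)=\sum_{k\ge0}\frac{u^k}{k!}\int_{W^k}\mathbf 1\{\text{pairwise spacelike}\},\qquad \Omega=\{(s,q):0<s<\rho(0,q)\}.\label{Xi}
\end{equation}
The set $\Omega$ is bounded, so $F$ is entire.

For a finite set of nuclei $\omega=\{(s_j,q_j)\}$, define the arrival time $\alpha_\omega(q)=\min_j[s_j+\rho(q,q_j)]$ and the covering time $T_\omega=\max_q\alpha_\omega(q)$. Let $F(u,\mu)$ be the series (\ref{Xi}) for $F$ with the extra factor $e^{-\mu T_\omega}$ in each integral, where $\omega$ consists of the origin and the $k$ points. It is entire, and $F(u,0)=F(u)$.

By Lemma 2, $\mu-G'$ is invertible for $|\mu|\le R$ and large $L$. Eliminating all sets outside $S$ leaves the $2\times2$ Schur complement
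\[
\Sigma(\mu)=G_{SS}+G_{SS^c}(\mu-G')^{-1}G_{S^cS},\qquad a=\Sigma_{\emptyset\emptyset},\qquad t=\Sigma_{\emptyset\Lambda}.
\]

\head{Lemma 3} As $L\to\infty$, $a\to0$ and $t\to F(u,\mu)$, locally uniformly in $(u,u',\mu)\in\mathbb C^3$. The same holds for all derivatives.

\pf{Proof}
For $B\in S$, let $\phi_B$ solve $(\mu-G)\phi_B=0$ outside $S$, with $\phi_B(A)=\delta_{AB}$ on $S$. Then $\Sigma_{\emptyset B}=(G\phi_B)(\emptyset)$. By translation invariance,
\begin{equation}
a=\frac{u}{1-\eta}\big[\phi_\emptyset(\{0\})-\eta\big],\qquad t=\frac{u}{1-\eta}\,\phi_\Lambda(\{0\}).\label{at}
\end{equation}
Let $\tau$ be the absorption time of the voter process. The solution for $V=0$ is $\psi_B(A)=\mathbb E_A[e^{-\mu\tau};\,\xi_\tau=B]$. By Lemma 2 with $V=0$, $\psi_B$ is bounded and $e^{-\mu\tau}$ is uniformly integrable. We have $\phi_B=\psi_B+\int_0^\infty e^{-\mu s}e^{sG'}\chi V\psi_B\,ds$. Lemma 2 makes the tail of this integral uniformly small. Inserting Eq.~(\ref{dyson}) gives
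\begin{equation}
\phi_B(\{0\})=\sum_{k\ge0}\int_{0<s_1<\dots<s_k}\prod_jds_j\,dq_j\;e^{-\mu s_k}\big[\mathcal P_{s_1}\chi V_{q_1}\cdots\mathcal P_{s_k-s_{k-1}}\chi V_{q_k}\psi_B\big](\{0\}),\label{phi}
\end{equation}
where the $k=0$ term is $\psi_B(\{0\})$. After a cutoff on $s_k$, the $k$th term is at most $C^{k+1}/k!$. It therefore suffices to find the limit of the integrand for almost all fixed $(s_j,q_j)$. We let $(u,u',\mu)$ vary along an arbitrary convergent sequence, which gives local uniformity.

Let $s$ be later than all nuclei of $\omega$. Say that $\xi$ \emph{follows} $\omega$ at time $s$ if $\xi_s\succeq\{\alpha_\omega<s\}$ and $\xi_s\preceq\{\alpha_\omega\le s\}$. By Lemma 1(a,b), free evolution preserves this property. If no insertion of $V$ remains and $s<T_\omega$, the process is whp absorbed in $\Lambda$, at a time converging in probability to $T_\omega$. Its final weight then tends to $\delta_{B\Lambda}e^{-\mu T_\omega}$.

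We show by induction on the number of remaining insertions that the limiting weight of a process following $\omega$ depends only on $\omega$. Apart from a null set, there are three cases for the next insertion $(s,q)$.

(1) If $s>T_\omega$, the state is whp $\Lambda$, and $\chi$ gives zero.

(2) If $\alpha_\omega(q)<s<T_\omega$, the site at $q$ is whp occupied. By Lemma 1(a,b), the processes with and without this site both follow $\omega$ at all later times. The two terms of $V_q$ have opposite weights, so they cancel in the limit.

(3) If $s<\alpha_\omega(q)$, the site is whp vacant. By (V1) and Lemma 1(b,c), the process with the site added later follows $\omega$ with limiting probability $\eta$, and follows $\omega\cup\{(s,q)\}$ with limiting probability $1-\eta$. The first alternative cancels the term $-\eta f(A)$ in $V_q$. The second leaves the weight $u$ and adds the nucleus $(s,q)$.

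Thus an insertion contributes the factor $u$ if it is spacelike to all earlier nuclei, and zero otherwise. This completes the induction.

The initial site dies within time $o(1)$ with limiting probability $\eta$. This event contributes only to the term $k=0$, $B=\emptyset$. Otherwise the process follows $\{(0,0)\}$. Hence $\phi_\emptyset(\{0\})\to\eta$, and Eq.~(\ref{at}) gives $a\to0$ and $t\to F(u,\mu)$. The functions $a$ and $t$ are holomorphic, so their derivatives converge by Cauchy's estimates.\done

\section{Topological phase transitions}
Expand the ground state as $\sum_Ac_A|A\rangle$. The coefficients $c_\emptyset$ and $c_\Lambda$ belong to the two ferromagnetic product states. Consider a loop in the $u$ plane on which the ground state is nondegenerate and these coefficients do not vanish. We call the winding number of $c_\Lambda/c_\emptyset$ the \emph{vorticity} of the loop. It is an integer and does not depend on the phase of the state.

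The Hamiltonian commutes with the antiunitary map $|A\rangle\mapsto|A^c\rangle$, which is $P$ times complex conjugation. We may therefore choose $c_\Lambda=\bar c_\emptyset$, and the Berry phase of the loop is $\pi$ times its vorticity, modulo $2\pi$. Our main result is the following.

\head{Theorem 1} Fix $d\ge1$, $0<\gamma<1$ and the aspect ratios $\ell_\nu$, and let $L\to\infty$.

(i) Uniformly for bounded real $u$, the two lowest levels have opposite parity, and
\begin{equation}
E_{\rm odd}-E_{\rm even}=\frac{2\eta^{N/2}}{L}\,\big[F(u)+o(1)\big].\label{split}
\end{equation}

(ii) Let $D$ be a closed disk with no zero of $F$ on its boundary. For large $L$ the ground state is nondegenerate on $\partial D$. The vorticity of $\partial D$ equals the number of zeros of $F$ in $D$, counted with multiplicity. The ground state is degenerate somewhere in $D$ if and only if this number is positive.

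(iii) For large $L$, a sufficiently small disk around a simple zero of $F$ contains exactly one degeneracy. If the zero is real, the degeneracy lies at $h_y=0$ and the ground-state parity changes there.

\pf{Proof}
Set $u'=\bar u$ and $|u|\le r$. The eigenvalues of $G$ are the real numbers $\mu=L(E_*-E)$. Since $b_{ij}\ge0$, they are at most $LN\|w_i\|\le Cr$. Fix $R>Cr$.

By Eq.~(\ref{sym}), $\Sigma_{\Lambda\Lambda}(\mu)=\overline{a(\bar\mu)}$ and $\Sigma_{\Lambda\emptyset}(\mu)=\eta^N\overline{t(\bar\mu)}$. We have $\det(\mu-G)=\det(\mu-G')\,\Delta(\mu)$ with $\Delta=\det(\mu-\Sigma)$. Lemma 3 gives $\Delta\to\mu^2$ on $|\mu|\le R$. By Hurwitz's theorem, $G$ has exactly two eigenvalues in $[-R,R]$, and both tend to zero. They correspond to the two lowest levels of $H$. Let $\mu_0$ be the one for the ground state.

An eigenvector of $H$ gives a left eigenvector of $G$, with components $\eta^{-|A|/2}c_A$. For $\mu\in[-R,R]$ it is determined by $(c_\emptyset,c_\Lambda)$, and the eigenvalue problem is equivalent to
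\begin{equation}
(\mu-a)\,c_\emptyset=\eta^{N/2}\,\bar t\,c_\Lambda,\qquad(\mu-\bar a)\,c_\Lambda=\eta^{N/2}\,t\,c_\emptyset .\label{two}
\end{equation}
For real $\mu$ we have $\Delta=|\mu-a|^2-\eta^N|t|^2$. By Lemma 3, $\partial_\mu a\to0$ and $\partial_\mu t$ is bounded.

(i) For real $u$, both $a$ and $t$ are real. Since $P|A\rangle=|A^c\rangle$, the solutions with $c_\Lambda=\pm c_\emptyset$ have parity $\pm1$. Their eigenvalues are the unique solutions of $\mu_\pm-a(\mu_\pm)=\pm\eta^{N/2}t(\mu_\pm)$ in $[-R,R]$. Subtracting the two equations gives
\[
(\mu_+-\mu_-)\,[1+o(1)]=\eta^{N/2}\,[t(\mu_+)+t(\mu_-)]=2\eta^{N/2}\,[F(u)+o(1)].
\]
This is Eq.~(\ref{split}).

(ii) Let $\mu_*(u)$ be the unique solution of $\mu=\operatorname{Re}a(\mu)$ in $[-R,R]$, and put $g_L(u)=t(\mu_*(u))$. By Lemma 3 and the implicit function theorem, $\mu_*\to0$ and $g_L\to F$ in $C^1$, as functions of $\operatorname{Re}u$ and $\operatorname{Im}u$.

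We claim that the ground state is degenerate exactly at the zeros of $g_L$. By Eq.~(\ref{two}), degeneracy means $\mu_0=a(\mu_0)$ and $t(\mu_0)=0$. These conditions imply $\mu_0=\mu_*$ and $g_L=0$. Conversely, if $g_L=0$, then $\Delta(\mu_0)=0$ gives
\[
\tfrac12|\mu_0-\mu_*|\le|\mu_0-a(\mu_0)|=\eta^{N/2}|t(\mu_0)|\le C\eta^{N/2}|\mu_0-\mu_*| .
\]
For large $L$ every term must vanish, which proves the claim.

If $F$ has no zero in $D$, neither has $g_L$. Otherwise $g_L$ has nonzero winding number on $\partial D$, and so it vanishes somewhere inside.

It remains to compute the vorticity. On $\partial D$, $t(\mu_0)$ converges to $F\neq0$. Put $m=\mu_0-\overline{a(\mu_0)}$. Then $|m|=\eta^{N/2}|t(\mu_0)|\neq0$, and Eq.~(\ref{two}) gives
\[
c_\Lambda/c_\emptyset=\eta^{N/2}\,t(\mu_0)/m .
\]
The function $\Delta$ is positive on $(\mu_0,R]$. Hence $0\le\Delta'(\mu_0)=2\operatorname{Re}m+o(|m|)$. So $m$ never meets the negative real axis and does not wind. The vorticity is therefore the winding number of $F$, and the argument principle proves (ii).

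(iii) Convergence in $C^1$ makes $g_L$ injective on a small disk around a simple zero, so the degeneracy is unique. Complex conjugation maps $H(h_y)$ to $H(-h_y)$, that is, $u$ to $\bar u$. If the zero is real, the unique degeneracy must then be real as well. The parity changes there because the splitting (\ref{split}) changes sign with $F$.\done

Theorem 1 reduces the problem to the zeros of $F$. The following properties do not require knowledge of the limit shape.

\head{Theorem 2} Let $p=d/(d+1)$.

(i) $F$ has order $p$. The number $n(r)$ of its zeros in $0<|u|\le r$, counted with multiplicity, satisfies $cr^p\le n(r)\le Cr^p$ for large $r$. In particular $F$ has infinitely many distinct zeros.

(ii) Besides the simple zero $u=0$, $F$ has a simple real zero $u_1<0$. It has no zero with $0<|u|<|u_1|$.

(iii) As $\ell_2,\dots,\ell_d\to0$, locally uniformly in $u$,
\begin{equation}
F(u)\to\sum_{n\ge1}\frac{u^n}{(2v)^{n-1}\,n!\,(n-1)!}=-v\,\varphi J_1(\varphi),\qquad u=-\frac{v\varphi^2}{2}.\label{bessel}
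\end{equation}
For $d=1$ this is an equality.

\pf{Proof}
(i) Any $n$ points of $\T$ can be joined by a path of length at most $Cn^{1-1/d}$. To see this, divide $\T$ into about $n$ equal boxes and visit them one after another, always moving to an adjacent box. In Eq.~(\ref{F}), each time difference along this path is bounded by the length of the corresponding step. By the inequality of arithmetic and geometric means, the time integral is at most $(Cn^{-1/d})^{n-1}$.

For a lower bound, choose $n$ boxes of measure at least $c/n$, at mutual distances at least $cn^{-1/d}$. Put one point in each box, which can be done in $n!$ ways, and restrict the times to $|s_j|<cn^{-1/d}/2$. Together the two bounds give
\[
c^nn^{-n/p}\le f_n\le C^nn^{-n/p}.
\]
Hence $cr^p\le\log F(r)\le Cr^p$ for large $r$, and $F(r)$ is the maximum modulus on $|u|=r$. Jensen's formula gives $n(r)\le Cr^p$ for all $r$.

Since $p<1$, Hadamard's theorem gives $F(u)=u\prod_k(1-u/u_k)$. Therefore
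\[
\log F(r)\le\log r+\int_0^\infty\frac{r\,n(x)}{x(x+r)}\,dx\le\log r+C(\epsilon^p+\epsilon^{1-p})\,r^p+2\,n(r/\epsilon)\log(1/\epsilon),
\]
where we split the integral at $\epsilon r$ and $r/\epsilon$. Taking $\epsilon$ small and fixed gives the lower bound on $n$.

(ii) We adapt to the continuum the standard argument for the first zero of a hard-core lattice gas \cite{SS}. The Mayer coefficients of a repulsive gas alternate in sign \cite{Groeneveld,SS}. That is, for measurable $W\subset\Omega$ and small $z$,
\[
-\log\Xi_W(-z)=\sum_{k\ge1}z^k\int_{W^k}\beta_k ,
\]
with functions $\beta_k\ge0$ that do not depend on $W$. Let $z_1$ be the smallest modulus of a zero of $\Xi_\Omega$, which exists by (i). It is the radius of convergence of this series for $W=\Omega$. Pringsheim's theorem then gives $\Xi_\Omega(-z_1)=0$, and we set $u_1=-z_1$. The series for any $W$ is dominated by that for $\Omega$. Hence $\Xi_W(-z)>0$ for $0\le z<z_1$, and $\Xi_W(u_1)\ge0$.

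For $X\in\Omega$, let $\mathcal C(X)$ be the open set of points of $\Omega$ that are timelike to $X$. Then $\Xi_\Omega'(u_1)=\int_\Omega\Xi_{\Omega\setminus\mathcal C(X)}(u_1)\,dX$. We show that the integrand is strictly positive.

Suppose that $O\subset\Omega$ is open and $\Xi_{\Omega\setminus O}(u_1)=0$. Take $Y\in O$ and a small ball $B\subset O$ around $Y$. We have $|\Xi_W(u_1)-\Xi_{W'}(u_1)|\le C|W\triangle W'|$, and $\mathcal C(Y)$ depends continuously on $Y$ in measure. Expanding in the number of points in $B$ gives
\[
0\le\Xi_{(\Omega\setminus O)\cup B}(u_1)=-z_1|B|\,\big[\Xi_{\Omega\setminus(O\cup\mathcal C(Y))}(u_1)+o(1)\big].
\]
So $O\cup\mathcal C(Y)$ has the same vanishing property as $O$.

Any two points of $\Omega$ are joined by a finite chain of timelike steps, because the classes of this equivalence relation are open and $\Omega$ is connected. If the vanishing property held for $O=\mathcal C(X)$, finitely many enlargements would therefore make $O$ contain any given compact subset of $\Omega$. Then $|\Omega\setminus O|$ would be arbitrarily small and $\Xi_{\Omega\setminus O}(u_1)$ would be close to one, a contradiction. Thus $\Xi_\Omega'(u_1)>0$, and $u_1$ is simple.

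(iii) Write $q=(q^1,q^\perp)$. Convexity and reflection symmetry give $\|(q^1,0)\|\le\|q\|\le\|(q^1,0)\|+\|(0,q^\perp)\|$. So $\rho$ converges uniformly to the metric of a circle of circumference $1/v$. The coefficients $f_n$ converge and obey $f_n\le(\operatorname{diam}\T)^{n-1}/(n-1)!$. It thus suffices to compute them for this circle.

Fix the first point at the origin, and order the others by arc length $x\in(0,1/v)$. The points are pairwise spacelike exactly when both $x+s$ and $x-s$ increase along this order and stay in $(0,1/v)$. The measure of each point is $v\,dx\,ds=\frac v2\,d(x+s)\,d(x-s)$. Each of the $(n-1)!$ orders therefore has volume $(2v)^{-(n-1)}/[(n-1)!]^2$. Dividing their sum by $n!$ gives Eq.~(\ref{bessel}).\done

The two theorems have the following consequences for every $d$ and every $0<\gamma<1$.

(A) \emph{The number of TPTs is unbounded.} On every sequence of tori considered here, including squares and cubes, the number of distinct ground-state degeneracies in the $(h_y,h_z)$ plane tends to infinity. Take $\delta=r/(NL)$ with $r$ large and fixed. The total vorticity within distance $\delta$ of the factorizing point lies between two constant multiples of $N\delta^{d/(d+1)}$.

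(B) \emph{A second parity crossing always exists.} The zero $u=0$ is the known crossing at $h_F$. For large $L$, the next crossing below it on the transverse-field axis occurs at
\begin{equation}
h_z=h_F-\frac{\sqrt{J_xJ_y}}{J_x-J_y}\,\frac{|u_1|+o(1)}{NL}.
\end{equation}
Both crossings have vorticity one. Their distance scales as $L^{-3}$ on the square lattice and as $L^{-4}$ on the cubic lattice.

(C) \emph{Elongated tori have arbitrarily many parity crossings.} Let $j_k$ be the $k$th positive zero of $J_1$, and fix $M$ and $\epsilon>0$. If $\ell_2,\dots,\ell_d$ are small enough, Hurwitz's theorem gives simple zeros of $F$ near $-vj_k^2/2$ for $k\le M$. They are real because $F$ has real coefficients. For these fixed aspect ratios and all large $L$, the first $M$ crossings below $h_F$ lie at fields $h_k$ with
\begin{equation}
h_F-h_k=\frac{\sqrt{J_xJ_y}}{J_x-J_y}\,\frac{v\,j_k^2}{2NL}\,(1+\epsilon_k),\qquad|\epsilon_k|<\epsilon .\label{hk}
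\end{equation}
The limiting ratios $j_k^2/j_1^2$ depend on neither the anisotropy nor the dimension.

The solvable ring provides an independent check. Put $J_x+J_y=1$, so that $v=2\gamma$, and write $h_z=h_F\cos\psi$. Equations (\ref{split}) and (\ref{bessel}) give the splitting $-4\gamma\,\eta^{N/2}\psi J_1(N\psi)$ to leading order at fixed $N\psi$. For large $N\psi$ this becomes
\[
4\sqrt{2/\pi}\;\gamma\,\eta^{N/2}\sqrt{\psi/N}\,\cos(N\psi+\pi/4).
\]
It agrees in both amplitude and phase with the small-$\psi$ form of the free-fermion asymptotics of Ref.~\cite{Okuyama}.

\section{Summary and Discussion}
We have shown that the gap closings of the XY ring have counterparts in every dimension, at every anisotropy $0<\gamma<1$. Near the factorizing field they are the zeros of one entire function. They arise because histories with even and odd numbers of nuclei enter the tunneling amplitude with opposite signs below $h_F$. They are topological in the sense that they carry an integer vorticity, which cannot change unless a degeneracy crosses the surrounding loop. They concern two exponentially close levels of a finite system, and we do not claim that they are singularities of the bulk energy density.

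The result also tests the proposal of Ref.~\cite{YL} that the transitions occur where pattern eigenvalues cross. On an even ring those eigenvalues are $-J\cos\kappa\pm(1+\gamma^2J^2\cos^2\kappa)^{1/2}$, with $J=(J_x+J_y)/h_z$ and momentum $\kappa$. The upper eigenvalue at $\kappa=0$ meets the lower one at $\kappa=\pi-2\pi k/L$ when $J^{-2}=[1-(1-\gamma^2)\sin^2(\pi k/L)]^2-\gamma^2$. For $k=0$ this gives $h_F$ exactly. For fixed $k\ge1$ it gives $1-h_k/h_F\simeq\pi^2k^2/L^2$, whereas Eq.~(\ref{hk}) gives $j_k^2/(2L^2)$. For $k=1$ the coefficients are $9.87$ and $7.34$. The pattern crossings thus have the right scale in one dimension, but they are not the positions of the transitions in long rings.

Three questions remain open. Our theorems cover the scaling window around $h_F$, and they do not count the crossings on the whole field axis. They give no rate of convergence in $L$. Finally, for squares and cubes we have proved that the degeneracies become arbitrarily numerous in the field plane, but we have placed only the first two of them on the transverse-field axis. By Theorem 1, deciding this for the others requires locating the remaining zeros of the series (\ref{F}).

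\end{document}
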